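# An elementary proof that the Hartree–Fock gradient algorithm converges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levitt proved that the fixed-step gradient algorithm for the discretized Hartree–Fock energy converges from every starting point, with no nondegeneracy assumption. His proof rests on the Łojasiewicz gradient inequality. We give a short, complete proof that uses neither that theorem nor the general theory of semialgebraic sets. Its main ingredients are a characteristic polynomial, the implicit function theorem in the plane, and the intermediate value theorem. We also recover Levitt's convergence rates and his theorems on the Roothaan and level-shifting algorithms.

## 1. Introduction

### The theorem

Fix integers $1\le N<N_b$. Let $\mathcal S$ be the space of real symmetric $N_b\times N_b$ matrices. We use the inner product $\langle A,B\rangle=\operatorname{Tr}(A^TB)$ and its norm. The set of density matrices is
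$$\mathcal P=\{D\in\mathcal S: D^2=D,\ \operatorname{Tr}D=N\}.$$
Given $h\in\mathcal S$ and a self-adjoint linear map $G:\mathcal S\to\mathcal S$, put
$$E(D)=\langle h,D\rangle+\tfrac12\langle G(D),D\rangle,\qquad F(D)=h+G(D),\qquad C(D)=[D,F(D)].$$
The Hartree–Fock energy in a finite basis has this form. The Hartree–Fock equations are $C(D)=0$ with $D\in\mathcal P$.

Since $C(D)$ is antisymmetric, the curve
$$D(u)=e^{uC(D)}\,D\,e^{-uC(D)}$$
stays in $\mathcal P$. The **gradient algorithm** with step $t$ is $D_{k+1}=D_k(t)$. Let $\alpha>0$ be any constant such that
$$\frac{d^2}{du^2}E(D(u))\le\alpha\|C(D)\|^2\qquad(D\in\mathcal P,\ u\in\mathbb R).\tag{1}$$
Section 2 shows that such constants exist, and Section 5.1 checks that Levitt's explicit value is one of them.

**Theorem 1** (Levitt [16, Theorem 4.1]). *Let $0<t<2/\alpha$. For every $D_0\in\mathcal P$, we have $\sum_k\|D_{k+1}-D_k\|<\infty$, and $D_k$ converges to a solution of the Hartree–Fock equations.*

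### Previous results

Cancès and Le Bris [8] analysed self-consistent iterations by showing that differences of iterates tend to zero. Levitt [16] obtained convergence of the iterates themselves, with rates. He transfers the Łojasiewicz inequality [17] to $\mathcal P$ through charts, makes it uniform on a level set by a covering argument, and telescopes a power of the energy.

The general convergence theorems of [1, 3] also take the Łojasiewicz inequality, or Kurdyka's version of it [15], as input. The analysis in [9] does not need it, but is local and assumes a nondegenerate minimizer.

The difficulty of the known global proofs therefore lies in that inequality. It is proved by semianalytic geometry [17], by resolution of singularities [12], or by o-minimal geometry [15]. An elementary treatment in at most three variables is given in [18, Appendix A]. For polynomials, the simplest complete route I know is Kurdyka's. It needs the Tarski–Seidenberg theorem, curve selection and the monotonicity theorem for semialgebraic functions.

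### What is new

The contribution is the proof in Sections 2–4, which needs none of these results. It also has no charts, covering argument or Łojasiewicz exponent. It rests on two observations.

1. On each level $\{E=s\}$, choose a point $x(s)$ where the gradient is smallest. It suffices that each coordinate satisfy a polynomial equation $Q_i(s,x_i(s))=0$. The choice need not be semialgebraic, or even measurable. Such equations can be read off from a characteristic polynomial.
2. One step of the algorithm crosses every level between $E(D_k)$ and $E(D_{k+1})$. Hence any integrable bound on the reciprocal of the smallest gradient gives finite length.

Two ideas are borrowed. Comparison with the curve of least steep points, the *talweg*, comes from Kurdyka [15] and D'Acunto–Kurdyka [11]. See [5] for its relation to integrability and [14] for length bounds for discrete iterations. In particular, Proposition 2 below is a weak form of Kurdyka's inequality, and only its proof is claimed as new.

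Adding high powers of the variables and extracting a coefficient of a characteristic polynomial is a device from computer algebra. See [10], [4, Chapter 12], and especially Jeronimo–Perrucci [13]. To my knowledge, the two ideas have not previously been combined into a convergence proof.

## 2. One step of the algorithm

Fix $D\in\mathcal P$ and write $C=C(D)$. Choose an orthonormal basis in which $D=\operatorname{diag}(I_N,0)$, and let $B$ be the lower left block of $F(D)$. Then
$$C=\begin{pmatrix}0&B^T\\-B&0\end{pmatrix},\qquad [C,D]=-\begin{pmatrix}0&B^T\\B&0\end{pmatrix},\qquad [C,[C,D]]=2\begin{pmatrix}-B^TB&0\\0&BB^T\end{pmatrix}.$$
The derivatives $\dot D(u)$ and $\ddot D(u)$ are the conjugates of the last two matrices by the orthogonal matrix $e^{uC}$. Thus $\|\dot D(u)\|=\|C\|$, and $\ddot D(u)$ is a difference of two positive semidefinite matrices, each of trace $\|C\|^2$.

Let $W$ be the maximum over $\mathcal P$ of $\lambda_{\max}(F)-\lambda_{\min}(F)$. Then
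$$\frac{d^2}{du^2}E(D(u))=\langle F(D(u)),\ddot D\rangle+\langle G(\dot D),\dot D\rangle\le W\|C\|^2+\langle G(\dot D),\dot D\rangle.\tag{2}$$
So (1) holds for every $\alpha\ge W+\|G\|$, where $\|G\|$ is the operator norm of $G$.

The first derivative of $E(D(u))$ at $u=0$ is $\langle F(D),[C,D]\rangle=-\|C\|^2$. Put $\beta=t-\alpha t^2/2>0$. Taylor's formula and the constant speed give
$$E(D)-E(D(t))\ge\beta\|C\|^2,\qquad \|D(u)-D\|\le t\|C\|\quad(0\le u\le t).\tag{3}$$

We need one more estimate. If $D+X\in\mathcal P$, then $X-DX-XD=X^2$. The left side is $\operatorname{diag}(-X_{11},X_{22})$, so the block-diagonal part of $X$ has norm at most $\|X\|^2$. The off-diagonal part of any $A\in\mathcal S$ has norm $\|[D,A]\|$. Therefore
$$|\langle A,X\rangle|\le\|[D,A]\|\,\|X\|+\|A\|\,\|X\|^2.\tag{4}$$

## 3. The least steep point on each level

Identify $\mathcal S$ with $\mathbb R^n$, $n=N_b(N_b+1)/2$, by orthonormal coordinates. Put
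$$R(D)=\|D^2-D\|^2+(\operatorname{Tr}D-N)^2,\qquad f(D)=E(D),\qquad g(D)=\|C(D)\|.$$
This section uses only the following properties.

**(A)** The functions $R,f,g^2$ are polynomials of degrees at most $4,2,4$. Both $R$ and $g$ are nonnegative, and $R(x)\to\infty$ as $\|x\|\to\infty$. In particular, $M=\{R=0\}$ is compact.

**(B)** There is a constant $L$ such that, for all $x,y\in M$,
$$|f(y)-f(x)|\le g(x)\|y-x\|+L\|y-x\|^2.$$

In our case $M=\mathcal P$. The growth of $R$ follows by diagonalizing $D$. Property (B) follows from (4) with $A=F(D)$, since
$$E(D+X)-E(D)=\langle F(D),X\rangle+\tfrac12\langle G(X),X\rangle.$$

**Proposition 2.** *Under (A) and (B), there are an integrable function $w:\mathbb R\to[0,\infty)$ and a countable set $\Omega\subset\mathbb R$ such that*
$$g(x)\,w(f(x))\ge1\qquad\text{whenever }x\in M\text{ and }f(x)\notin\Omega.$$

The main step is the following lemma.

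**Lemma 3.** *There are nonzero polynomials $Q_1,\dots,Q_n\in\mathbb R[s,y]$, of degree at most $5^n$ in $y$, with the following property. For every $s\in f(M)$, some minimizer $x(s)$ of $g$ on $M\cap\{f=s\}$ satisfies $Q_i(s,x_i(s))=0$ for all $i$.*

*Proof.* Consider the penalized function
$$H_{s,\lambda}(x)=\lambda^2\big(R(x)+(f(x)-s)^2\big)+\lambda\,g(x)^2+\tfrac16\sum_{i=1}^n x_i^6.$$
Its critical point equations have the form $x_i^5=q_i(s,\lambda,x)$, where $q_i$ is a polynomial of degree at most $3$ in $x$.

Let $v(x)$ be the vector of the $5^n$ monomials in $x$ whose exponents are all at most $4$. Replacing a factor $x_i^5$ by $q_i$ lowers the total degree in $x$. Repeating this rewrites any monomial as a combination of the entries of $v(x)$, with coefficients in $\mathbb R[s,\lambda]$. Hence there are square matrices $A_i(s,\lambda)$ with polynomial entries such that
$$x_i\,v(x)=A_i(s,\lambda)\,v(x)$$
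at every critical point $x$ of $H_{s,\lambda}$. One entry of $v(x)$ is $1$, so $x_i$ is an eigenvalue of $A_i(s,\lambda)$.

The characteristic polynomial of $A_i$ is monic in $y$, hence nonzero. Define $Q_i\ne0$ to be its leading coefficient with respect to $\lambda$:
$$\det\big(yI-A_i(s,\lambda)\big)=\lambda^{d_i}Q_i(s,y)+\text{lower powers of }\lambda.\tag{5}$$

Now fix $s\in f(M)$, and let $z$ minimize $g$ on $M\cap\{f=s\}$. For $\lambda\ge1$, let $x^\lambda$ minimize $H_{s,\lambda}$ on $\mathbb R^n$. All terms of $H_{s,\lambda}$ are nonnegative, and
$$H_{s,\lambda}(x^\lambda)\le H_{s,\lambda}(z)=\lambda g(z)^2+O(1).$$
It follows that
$$R(x^\lambda)+(f(x^\lambda)-s)^2=O(1/\lambda),\qquad g(x^\lambda)^2\le g(z)^2+O(1/\lambda).$$
By (A), the points $x^\lambda$ are bounded. Let $x(s)$ be their limit along some sequence $\lambda\to\infty$. The two estimates show that $x(s)$ minimizes $g$ on $M\cap\{f=s\}$.

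Finally, (5) vanishes at $y=x_i^\lambda$. Dividing by $\lambda^{d_i}$ and passing to the limit gives $Q_i(s,x_i(s))=0$. ∎

We also need a standard fact about plane curves. A *branch* of $Q\in\mathbb R[s,y]$ will mean a monotone $C^1$ function $\varphi$ on an open interval with $Q(s,\varphi(s))=0$. Constant functions are allowed.

**Lemma 4.** *The real zero set of a nonzero $Q\in\mathbb R[s,y]$ is covered by finitely many lines $s=\mathrm{const}$ and the graphs of finitely many branches.*

*Proof.* By factoring, we may assume that $Q$ is irreducible. We may also assume that it involves both variables, since otherwise its zero set consists of finitely many horizontal or vertical lines.

Then $Q$ divides neither $\partial_sQ$ nor $\partial_yQ$. By Gauss's lemma it is coprime to their product in $\mathbb R(s)[y]$. Clearing denominators gives a polynomial identity
$$aQ+b\,\partial_sQ\,\partial_yQ=r(s),\qquad r\ne0.$$
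Remove from the $s$-axis the finitely many roots of $r$ and of the leading coefficient of $Q$ in $y$. On each remaining interval, the real roots of $Q(s,\cdot)$ are simple and locally bounded. By the implicit function theorem their number is constant and, listed in increasing order, they are $C^1$ functions of $s$. Their derivatives $-\partial_sQ/\partial_yQ$ never vanish, so they are monotone. ∎

*Proof of Proposition 2.* Choose $\rho$ with $M\subset[-\rho,\rho]^n$, and apply Lemma 4 to each $Q_i$. Set
$$w(s)=\sum_{i=1}^n\sum_\varphi|\varphi'(s)|,$$
where the inner sum is over the chosen branches of $Q_i$ that are defined at $s$ and satisfy $|\varphi(s)|\le\rho$. By monotonicity, each branch contributes at most $2\rho$ to $\int w$. So $w$ is integrable.

For each tuple $\sigma=(\varphi_1,\dots,\varphi_n)$ of chosen branches, one for each $Q_i$, let
$$T_\sigma=\{s\in f(M):\sigma(s)\text{ is defined and equals }x(s)\}.$$
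These finitely many sets cover $f(M)$ up to a finite set. Let $\Omega$ consist of that finite set and the isolated points of each $T_\sigma$. It is countable.

If $s\in f(M)\setminus\Omega$, then some $T_\sigma$ contains $s$ and a sequence $s_j\to s$ with $s_j\ne s$. Property (B), applied to $x(s)$ and $x(s_j)$, gives
$$|s_j-s|\le g(x(s))\,\|\sigma(s_j)-\sigma(s)\|+L\|\sigma(s_j)-\sigma(s)\|^2.$$
Dividing by $|s_j-s|$ and taking the limit, we get
$$1\le g(x(s))\,\|\sigma'(s)\|\le g(x(s))\,w(s).$$
Since $x(s)$ minimizes $g$ on its level, the proposition follows. ∎

## 4. Proof of Theorem 1

Write $E_k=E(D_k)$ and $c_k=\|C(D_k)\|$. By (3),
$$E_k-E_{k+1}\ge\beta c_k^2.\tag{6}$$

The polynomial map $C$ is Lipschitz on $\mathcal P$. So by (3) there is a constant $K$, independent of $k$ and $D_0$, such that $g\le Kc_k$ along the arc $D_k(u)$, $0\le u\le t$. On this arc, $E$ takes every value in $[E_{k+1},E_k]$. Proposition 2 therefore gives
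$$1\le Kc_k\,w(s)\qquad\text{for }s\in[E_{k+1},E_k]\setminus\Omega.\tag{7}$$
Integrating and using (6), we obtain
$$\beta c_k^2\le Kc_k\int_{E_{k+1}}^{E_k}w(s)\,ds.$$
Cancel $c_k$ when it is nonzero, and sum over $k$. The intervals have disjoint interiors, so
$$\sum_k\|D_{k+1}-D_k\|\le t\sum_kc_k\le\frac{tK}{\beta}\int_{\mathbb R}w<\infty.$$
Hence $D_k$ converges to some $D_\infty\in\mathcal P$. Since $c_k\to0$, we have $C(D_\infty)=0$. ∎

The bound on the length does not depend on $D_0$.

## 5. Complements

The proof of Theorem 1 is complete. This section recovers the explicit step size and the other convergence theorems of [16].

### 5.1 The explicit step size

In the molecular problem, $h$ is the Galerkin matrix of $-\frac12\Delta+V$, where $V$ is the attractive Coulomb potential of nuclei of total charge $Z$. Let $\Lambda$ be the largest eigenvalue of the Galerkin matrix of $-\Delta$. Levitt takes $\alpha=\Lambda+4(6N+Z)\sqrt\Lambda$. We show that (1) holds even with half this value.

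Let $\phi,\psi$ be normalized functions in the Galerkin space. The Cauchy–Schwarz inequality and Hardy's inequality $\int\phi(x)^2|x-y|^{-2}dx\le4\int|\nabla\phi|^2$ give $\int\phi(x)^2|x-y|^{-1}dx\le2\sqrt\Lambda$. The Coulomb-minus-exchange operator $G$ therefore satisfies
$$\langle G(\phi\phi^T),\psi\psi^T\rangle=\frac12\iint\frac{(\phi(x)\psi(y)-\psi(x)\phi(y))^2}{|x-y|}\,dx\,dy\in[0,4\sqrt\Lambda].$$
Thus $0\le G(D)\le4N\sqrt\Lambda$ on $\mathcal P$, and $-2Z\sqrt\Lambda\le h\le\Lambda/2$. Hence
$$W\le\Phi:=\tfrac12\Lambda+2(2N+Z)\sqrt\Lambda.$$
The matrix $\dot D$ has at most $2N$ nonzero eigenvalues $\mu_j$, so
$$\langle G(\dot D),\dot D\rangle\le4\sqrt\Lambda\Big(\sum_j|\mu_j|\Big)^2\le8N\sqrt\Lambda\,\|C\|^2.$$
By (2), we may take $\alpha=\frac12\Lambda+2(6N+Z)\sqrt\Lambda$.

### 5.2 Rates

Put $E_\infty=\lim E_k$, $r_k=E_k-E_\infty$ and $e_k=\sum_{l\ge k}\|D_{l+1}-D_l\|$. Levitt states his rates in terms of Łojasiewicz constants $\theta\in(0,\frac12]$ and $\kappa>0$. These satisfy
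$$r_k^{1-\theta}\le\kappa c_k\qquad\text{for all large }k.\tag{8}$$
The next theorem therefore contains [16, Theorem 4.2].

**Theorem 5.** *(a) Condition (8) holds with $\theta=5^{-n}$ and some $\kappa>0$.*

*(b) For any $\theta\in(0,\frac12]$ and $\kappa>0$ satisfying (8),*
$$e_k=O\Big(\big(1-\tfrac{\beta}{2\kappa^2}\big)^k\Big)\ \text{ if }\theta=\tfrac12,\qquad e_k=O\big(k^{-\theta/(1-2\theta)}\big)\ \text{ if }\theta<\tfrac12.$$

For (a) only, we use the classical Newton–Puiseux theorem [6, §8.3] in the following form. Let $Q\ne0$ have degree at most $p$ in $y$. Let $\varphi$ be bounded and continuous on $(s_0,s_0+\varepsilon)$, with $Q(s,\varphi(s))=0$. Then, near $s_0$, $\varphi$ is a convergent power series in $(s-s_0)^{1/q}$ for some integer $1\le q\le p$. In particular, $\varphi'(s)=O((s-s_0)^{1/p-1})$.

*Proof.* (a) Suppose a branch contributes to $w(s)$ for values $s>E_\infty$ arbitrarily close to $E_\infty$. Being monotone, it is defined and bounded on some interval $(E_\infty,E_\infty+\varepsilon)$. So for small $\varepsilon$ we have $w(s)\le a(s-E_\infty)^{\theta-1}$ on that interval, with $\theta=5^{-n}$ and a constant $a>0$.

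If $k$ is large and $c_k>0$, let $s$ increase to $E_k$ outside $\Omega$ in (7). This gives (8) with $\kappa=Ka$. If $c_k=0$, the iteration is stationary from then on, so $r_k=0$.

(b) This is the usual computation (compare [2, 16]). If some $r_k$ vanishes, then $e_k=0$ by (6). Otherwise, for large $k$, concavity together with (6) and (8) gives
$$r_k^\theta-r_{k+1}^\theta\ge\theta r_k^{\theta-1}\beta c_k^2\ge\frac{\theta\beta}{\kappa}c_k.$$
Hence $\sum_{l\ge k}c_l=O(r_k^\theta)$, and so $e_k=O(r_k^\theta)$. Also, by (6) and (8),
$$r_k-r_{k+1}\ge\beta\kappa^{-2}r_k^{2-2\theta}.$$
If $\theta=\frac12$, this gives $\sqrt{r_{k+1}}\le(1-\frac{\beta}{2\kappa^2})\sqrt{r_k}$. If $\theta<\frac12$, convexity gives
$$r_{k+1}^{2\theta-1}-r_k^{2\theta-1}\ge(1-2\theta)\,r_k^{2\theta-2}(r_k-r_{k+1})\ge(1-2\theta)\beta\kappa^{-2},$$
so $r_k=O(k^{-1/(1-2\theta)})$. ∎

### 5.3 The Roothaan and level-shifting algorithms

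Fix $b\ge0$. Now let $D_{k+1}$ be the projector onto the $N$ lowest eigenvectors of $F(D_k)-bD_k$. This is the Roothaan algorithm when $b=0$, and the level-shifting algorithm when $b>0$.

**Theorem 6** (Levitt [16, §§5–6]). *Suppose that, for every $k$, eigenvalues number $N$ and $N+1$ of $F(D_k)-bD_k$ differ by at least $\gamma>0$. Then $D_{2k}$ and $D_{2k+1}$ converge. If their limits coincide, the common limit solves the Hartree–Fock equations. If $b>\max(W,\|G\|)$, the gap hypothesis holds automatically and the limits coincide.*

*Proof.* For the first two assertions, replace $G$ by $G-b\,\mathrm{Id}$. This leaves $C$ unchanged and reduces to $b=0$.

We use a standard estimate (see [7, 8]). Let $A\in\mathcal S$ have eigenvalues $\lambda_1\le\lambda_2\le\cdots$, let $\Pi$ project onto its first $N$ eigenvectors, and let $D\in\mathcal P$. In the eigenbasis of $A$,
$$\sum_{j\le N}(1-D_{jj})=\sum_{j>N}D_{jj}=\tfrac12\|D-\Pi\|^2,$$
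and all summands are nonnegative. Consequently,
$$\langle A,D-\Pi\rangle\ge\tfrac12(\lambda_{N+1}-\lambda_N)\|D-\Pi\|^2.\tag{9}$$

On $\mathcal S\times\mathcal S$, take the constraint polynomial $R(D)+R(D')$. Take the symmetric functional of [8] and its gradient norm:
$$f(D,D')=\langle h,D+D'\rangle+\langle G(D),D'\rangle,\qquad g(D,D')=\big(\|[D,F(D')]\|^2+\|[D',F(D)]\|^2\big)^{1/2}.$$
Property (A) holds, and (B) follows from (4) in each variable. So Proposition 2 applies.

Redefine $E_k=f(D_k,D_{k+1})$ and $c_k=\|D_{k+2}-D_k\|$. By (9),
$$E_k-E_{k+1}=\langle F(D_{k+1}),D_k-D_{k+2}\rangle\ge\tfrac\gamma2c_k^2.$$
This is (6) with $\beta=\gamma/2$, and it implies $c_k\to0$. Since $D_{j+1}$ commutes with $F(D_j)$ for all $j$,
$$g(D_k,D_{k+1})=\|[D_k-D_{k+2},F(D_{k+1})]\|\le Wc_k.\tag{10}$$

Let $k$ be so large that $c_k<\frac12$. For $0\le u\le1$, the matrix $A_u=(1-u)D_k+uD_{k+2}$ has $N$ eigenvalues above $\frac12$ and the others below $\frac12$. The projector $\Pi_u$ associated with the former moves continuously from $D_k$ to $D_{k+2}$. By (9) applied to $-A_u$, it is a nearest point of $\mathcal P$ to $A_u$. Hence $\|\Pi_u-D_k\|\le2\|A_u-D_k\|\le2c_k$.

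Along the path $(\Pi_u,D_{k+1})$, the function $f$ goes from $E_k$ to $E_{k+1}$. By (10) and Lipschitz continuity, $g\le Kc_k$ on this path, for a constant $K$. Thus (7) holds for large $k$, and $\sum c_k<\infty$ as in Section 4. So both subsequences converge. If their limits coincide, pass to the limit in $[D_{k+1},F(D_k)]=0$.

For the last assertion, return to the original $G$. The min–max principle gives a gap of at least $b-W$. Put $X=D_{k+1}-D_k$. Then $\langle D_k,X\rangle=-\frac12\|X\|^2$, and (9) gives $\langle F(D_k)-bD_k,X\rangle\le0$. Therefore
$$E(D_{k+1})-E(D_k)\le-\tfrac12(b-\|G\|)\|X\|^2.$$
So $D_{k+1}-D_k\to0$, and the two limits coincide. ∎

The proof of Theorem 5 also applies here, with $e_k=\sum_{l\ge k}\|D_{l+2}-D_l\|$, $\beta=\gamma/2$, and $2n$ in place of $n$. If $c_k=0$, the iteration is 2-periodic from then on, so again $r_k=0$.

For the Roothaan algorithm, (10) shows that Łojasiewicz constants $(\theta',\kappa')$ for $f$ give (8) with $\theta=\theta'$ and $\kappa=\kappa'\Phi$. When $\theta'=\frac12$, the resulting ratio is $1-\gamma/(4\kappa'^2\Phi^2)$, which implies the rate stated in [16]. For level shifting, replace $\Phi$ by $\Phi+b$.

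## References

1. P.-A. Absil, R. Mahony, B. Andrews, Convergence of the iterates of descent methods for analytic cost functions, *SIAM J. Optim.* 16 (2005).
2. H. Attouch, J. Bolte, On the convergence of the proximal algorithm for nonsmooth functions involving analytic features, *Math. Program.* 116 (2009).
3. H. Attouch, J. Bolte, B. F. Svaiter, Convergence of descent methods for semi-algebraic and tame problems, *Math. Program.* 137 (2013).
4. S. Basu, R. Pollack, M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed., Springer, 2006.
5. J. Bolte, A. Daniilidis, O. Ley, L. Mazet, Characterizations of Łojasiewicz inequalities and applications, arXiv:0802.0826.
6. E. Brieskorn, H. Knörrer, *Plane Algebraic Curves*, Birkhäuser, 1986.
7. E. Cancès, M. Defranceschi, W. Kutzelnigg, C. Le Bris, Y. Maday, Computational quantum chemistry: a primer, in *Handbook of Numerical Analysis* X, North-Holland, 2003.
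8. E. Cancès, C. Le Bris, On the convergence of SCF algorithms for the Hartree–Fock equations, *M2AN* 34 (2000).
9. E. Cancès, G. Kemlin, A. Levitt, Convergence analysis of direct minimization and self-consistent iterations, *SIAM J. Matrix Anal. Appl.* 42 (2021); arXiv:2004.09088.
10. J. Canny, Generalised characteristic polynomials, *J. Symbolic Comput.* 9 (1990).
11. D. D'Acunto, K. Kurdyka, Bounding the length of gradient trajectories, *Ann. Polon. Math.* 127 (2021).
12. P. M. N. Feehan, Resolution of singularities and geometric proofs of the Łojasiewicz inequalities, *Geom. Topol.* 23 (2019); arXiv:1708.09775.
13. G. Jeronimo, D. Perrucci, On the minimum of a positive polynomial over the standard simplex, *J. Symbolic Comput.* 45 (2010); arXiv:0906.4377.
14. C. Josz, Global convergence of the gradient method for functions definable in o-minimal structures, arXiv:2303.03534.
15. K. Kurdyka, On gradients of functions definable in o-minimal structures, *Ann. Inst. Fourier* 48 (1998).
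16. A. Levitt, Convergence of gradient-based algorithms for the Hartree–Fock equations, *ESAIM: M2AN* 46 (2012); arXiv:1109.5473.
17. S. Łojasiewicz, *Ensembles semi-analytiques*, IHÉS notes, 1965.
18. S. Yoshizawa, Information geometry of gradient flows, arXiv:2608.21152.
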